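# A short proof that wreath products of Hamilton decomposable digraphs are Hamilton decomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ and $H$ be Hamilton decomposable digraphs, where $G$ has even order and $H$ is neither a directed cycle nor complete. Lacaze-Masmonteil proved, by a long case analysis, that the wreath product $G\wr H$ is Hamilton decomposable, apart from an infinite family of undecided cases. We give a short proof with no case analysis, and it covers that family too. The main step is to swap part of two columns of a Latin square. A variant settles the remaining open case with $|V(H)|\ge4$. With earlier results, this shows that the wreath product of two Hamilton decomposable digraphs is Hamilton decomposable whenever the second factor has at least four vertices.

## 1. Introduction

Digraphs are finite, with no loops or repeated arcs, and all cycles are directed. A digraph is *Hamilton decomposable* if its arcs can be partitioned into one or more Hamilton cycles. We write $\vec C_m$, $K_m^*$ and $\overline K_m$ for the cycle, the complete symmetric digraph and the arcless digraph on $m$ vertices.

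The *wreath* (or *lexicographic*) *product* $G\wr H$ has vertex set $V(G)\times V(H)$. It has an arc $(g,h)\to(g',h')$ when $g\to g'$ in $G$, or when $g=g'$ and $h\to h'$ in $H$.

Baranyai and Szász [2] proved that this product preserves Hamilton decomposability of undirected graphs. The directed analogue is a conjecture that goes back to Alspach, Bermond and Sotteau [1].

### Previous results

Let $G$ and $H$ be Hamilton decomposable, of orders $n$ and $m$, and let $c$ be the number of cycles in a Hamilton decomposition of $H$. Thus $c=1$ means $H=\vec C_m$, and $c=m-1$ means $H=K_m^*$. The product $G\wr H$ was known to be Hamilton decomposable in the following cases.

- **(a)** $n$ is odd and $m\ge3$ (Ng [6]).
- **(b)** $n$ is even, $m\ge4$ and $2\le c\le m-2$, except possibly when $G=\vec C_n$, $m$ is even and $c$ is odd (Lacaze-Masmonteil [4, Theorem 1.5]).
- **(c)** $n$ is even, $m\ge4$ and $c\in\{1,m-1\}$, except possibly when $n=2$, $c=1$ and $m\ge6$ is even (Lacaze-Masmonteil [5]).

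Some condition on $m$ is necessary: for even $n$, neither $\vec C_n\wr\vec C_2$ nor $\vec C_n\wr\vec C_3$ is Hamilton decomposable [5].

### What is new

Our main result is a short proof of (b), without its exception.

**Theorem 1.** *Let $G$ be a Hamilton decomposable digraph of even order. Let $H$ be a digraph on $m$ vertices whose arcs are partitioned into $c$ Hamilton cycles, where $0\le c\le m-2$ and $c\ne1$. Then $G\wr H$ is Hamilton decomposable.*

To our knowledge, the only previous proof of (b) is Lacaze-Masmonteil's. It reduces the problem to finding two suitable families of permutations. It then constructs them in nine propositions and a separate lemma for $m=11$, according to the size and parity of $c$ and the residues of $m$ modulo $4$, $6$, $8$ and $12$. A long appendix verifies the permutation products. For $m$ even and $c$ odd, it also relies on (c).

Lemma 2 below replaces all of these constructions. The reduction, Lemma 3, follows the method of Ng [6] as developed in [4, Section 3], and we prove it in full. The only outside fact used for Theorem 1 is Kőnig's theorem that a regular bipartite graph decomposes into perfect matchings.

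Section 3, which is not needed for Theorem 1, uses the same idea to remove the exception in (c).

## 2. Proof of Theorem 1

Put
$$X=\{0,1,\dots,m-1\},\qquad T=\{1,\dots,c\},\qquad S=X\setminus T.$$
Permutations of $X$ are composed from right to left. Let
$$\rho=(1\ 2\ \cdots\ m-1),$$
which fixes $0$. For $j\neq0$, the product $\rho\,(0\ j)$ is an $m$-cycle, since it inserts $0$ after $j$ in the cycle $\rho$.

A family $(a_k)_{k\in X}$ of permutations of $X$ is *Latin* if for all $x,y\in X$ there is exactly one $k$ with $a_k(x)=y$. Equivalently, the array with entry $a_k(x)$ in row $k$ and column $x$ is a Latin square. If $(a_k)$ is Latin, then so are $(a_k^{-1})$ and $(\rho a_k^{-1})$.

Recall M. Hall's completion argument [3]. Suppose that $r$ columns of an $m\times m$ array are filled with permutations of $X$, and no symbol is repeated in a row. The bipartite graph joining each row to its missing symbols is $(m-r)$-regular. A decomposition of this graph into perfect matchings supplies the remaining columns of a Latin square.

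Call two Latin families $(a_k)$, $(b_k)$ a *$c$-pair* if

1. $a_k(0)=k$ for every $k\in X$;
2. $b_ka_k=\rho$ for $k\in T$;
3. $b_ka_k$ is an $m$-cycle for $k\in S$.

**Lemma 2.** *If $0\le c\le m-2$ and $c\ne1$, then a $c$-pair exists.*

*Proof.* Neither $S$ nor $T$ has exactly one element. So there is a permutation $\delta$ of $X$ with no fixed point and with $\delta(S)=S$. Begin row $k$ of an array with the two entries $k,\delta(k)$, and complete the array to a Latin square. Let its rows be $a_k$, so that $a_k(0)=k$.

In each row $k\in S$, swap the first two entries. Within these rows, each of the first two columns contains exactly the symbols of $S$, so the result is again a Latin square. Its rows are
$$a'_k=a_k\quad(k\in T),\qquad a'_k=a_k\,(0\ 1)\quad(k\in S).$$
The family $b_k=\rho\,(a'_k)^{-1}$ is therefore Latin. The product $b_ka_k$ is $\rho$ for $k\in T$, and is the $m$-cycle $\rho\,(0\ 1)$ for $k\in S$. ∎

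**Lemma 3.** *Let $n\ge2$ be even, and let $H$ be a digraph on $m$ vertices whose arcs are partitioned into Hamilton cycles $H_1,\dots,H_c$. If a $c$-pair exists, then $\vec C_n\wr H$ is Hamilton decomposable.*

*Proof.* Take layers $V_i=\{i\}\times X$ for $i\in\mathbb Z_n$, with all arcs from $V_i$ to $V_{i+1}$. Placing a copy of $H$ on each layer, in any way, gives a digraph isomorphic to $\vec C_n\wr H$. We choose the placements in Step 2.

*Step 1: the arcs between layers.* For $k\in X$, put
$$(p_{0,k},\dots,p_{n-1,k})=(\underbrace{a_k,a_k^{-1},\dots,a_k,a_k^{-1}}_{n-2\text{ terms}},\,a_k,\,b_k).$$
Let $F_k$ consist of the arcs
$$(i,x)\to(i+1,\,p_{i,k}(x))\qquad(i\in\mathbb Z_n,\ x\in X).$$
For each $i$ the family $(p_{i,k})_{k\in X}$ is Latin, so the $F_k$ partition the arcs between layers. Each $F_k$ is a spanning union of disjoint cycles, all of which meet $V_0$. Following $F_k$ once around the layers takes $(0,x)$ to $(0,b_ka_k(x))$. Hence $F_k$ is a Hamilton cycle for every $k\in S$.

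*Step 2: placing the copies of $H$.* Write $z_i=(i,0)$. For $k\in T$, let $w_{i,k}\in V_i$ be the successor of $z_{i-1}$ in $F_k$. Since $a_k(0)=k\ne0$, none of $a_k$, $a_k^{-1}$ and $b_k=\rho a_k^{-1}$ fixes $0$. Thus $w_{i,k}\ne z_i$. As the $F_k$ are arc-disjoint, the vertices $z_i,w_{i,1},\dots,w_{i,c}$ are distinct.

A vertex of $H$ and its successors in $H_1,\dots,H_c$ are also $c+1$ distinct vertices. We can therefore place $H$ on $V_i$ so that, for every $k\in T$, the copy of $H_k$ contains the arc $z_i\to w_{i,k}$. Let $E_k$ be the union of the $n$ copies of $H_k$. It remains to split $E_k\cup F_k$ into two Hamilton cycles for each $k\in T$.

*Step 3: exchanging arcs.* Fix $k\in T$ and drop it from the notation. For every $i$, exchange the arc $z_i\to w_i$ of $E$ with the arc $z_i\to w_{i+1}$ of $F$. Call the resulting digraphs $E'$ and $F'$. In both, every vertex still has in-degree and out-degree one.

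The digraph $E'$ runs through all of $V_i$ from $w_i$ to $z_i$, and then moves to $w_{i+1}$. So $E'$ is a Hamilton cycle.

To follow $F'$, define for each permutation $p$ of $X$ a permutation $\widehat p$ of $X\setminus\{0\}$ by deleting $0$ from the cycle notation of $p$:
$$\widehat p(x)=\begin{cases}p(x)&\text{if }p(x)\ne0,\\ p(0)&\text{if }p(x)=0.\end{cases}$$
Deleting $0$ commutes with reversing cycles, so $\widehat{p^{-1}}=\widehat p^{\,-1}$. Since $\rho$ fixes $0$, we also have $\widehat{\rho p}=\widehat\rho\,\widehat p$. In particular, $\widehat b=\widehat\rho\,\widehat a^{\,-1}$.

From a vertex $(i,x)$ with $x\ne0$, the digraph $F'$ leads to $(i+1,\widehat{p_i}(x))$. It does so directly if $p_i(x)\neq 0$, and through $z_{i+1}$ otherwise. Each $z_i$ is followed by $w_i\ne z_i$. Hence every cycle of $F'$ meets $V_0\setminus\{z_0\}$, and one trip around the layers permutes this set by
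$$\widehat b\,\widehat a\,\bigl(\widehat a^{\,-1}\widehat a\bigr)^{(n-2)/2}=\widehat\rho .$$
This is a single cycle on $X\setminus\{0\}$, so $F'$ is a Hamilton cycle. ∎

*Proof of Theorem 1.* Let $G_1,\dots,G_r$ be a Hamilton decomposition of $G$. The arcs of $G\wr H$ are partitioned by the spanning subdigraphs
$$G_1\wr H,\quad G_2\wr\overline K_m,\quad\dots,\quad G_r\wr\overline K_m .$$
The first is Hamilton decomposable by Lemmas 2 and 3. So are the others, by the same lemmas with $c=0$. ∎

## 3. A supplement: the case where $H$ is a cycle

**Theorem 4.** *If $G$ is a Hamilton decomposable digraph of even order and $m\ge6$, then $G\wr\vec C_m$ is Hamilton decomposable.*

This is new for $G=\vec C_2$ and even $m$. The other cases were proved in [5].

*Proof.* By Lemma 3 and the proof of Theorem 1, it suffices to find a $1$-pair.

For $m\ge7$ we use three columns instead of two. Let
$$\delta=(0\ 2\ 3)(1\ 4\ 5\ \cdots\ m-1),\qquad \varepsilon=(3\ 2\ 1\ 0)(m-1\ \cdots\ 5\ 4).$$
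The triples $(k,\delta(k),\varepsilon(k))$ are
$$(0,2,3),\ (1,4,0),\ (2,3,1),\ (3,0,2),\ (4,5,m-1),\ (m-1,1,m-2),$$
together with $(k,k+1,k-1)$ for $5\le k\le m-2$. No triple repeats a symbol, so there is a Latin square whose row $a_k$ begins with $k,\delta(k),\varepsilon(k)$.

Swap the entries of columns $0$ and $1$ in rows $0,2,3$. Swap the entries of columns $0$ and $2$ in rows $4,\dots,m-1$. These two sets of rows are disjoint, and are preserved by $\delta$ and $\varepsilon$ respectively. So the result is a Latin square, with rows $a'_k$, say.

Put $b_k=\rho\,(a'_k)^{-1}$. Then $b_1a_1=\rho$, and every other $b_ka_k$ is one of the $m$-cycles $\rho\,(0\ 1)$ and $\rho\,(0\ 2)$.

For $m=6$, the following table gives a $1$-pair. The permutations $a_k$ and $b_k$ are listed by their values at $0,1,\dots,5$.

| $k$ | $a_k$ | $b_k$ | $b_ka_k$ |
|---|---|---|---|
| 0 | 0 4 3 2 5 1 | 5 2 4 1 3 0 | (0 5 2 1 3 4) |
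| 1 | 1 5 2 3 4 0 | 1 0 3 4 5 2 | (0)(1 2 3 4 5) |
| 2 | 2 3 1 5 0 4 | 3 4 2 0 1 5 | (0 2 4 3 5 1) |
| 3 | 3 0 4 1 2 5 | 2 5 1 3 0 4 | (0 3 5 4 1 2) |
| 4 | 4 2 5 0 1 3 | 0 1 5 2 4 3 | (0 4 1 5 2 3) |
| 5 | 5 1 0 4 3 2 | 4 3 0 5 2 1 | (0 1 3 2 4 5) |

This completes the proof. ∎

The following corollary is the only place where we rely on results of [5] or [6].

**Corollary 5.** *If $G$ and $H$ are Hamilton decomposable digraphs and $|V(H)|\ge4$, then $G\wr H$ is Hamilton decomposable.*

*Proof.* If $G$ has odd order, apply (a). Suppose that $G$ has even order. Theorem 1 covers $2\le c\le m-2$, and Theorem 4 covers $c=1$ with $m\ge6$. The remaining cases are $c=1$ with $m\in\{4,5\}$, and $c=m-1$. These are covered by (c). ∎

The bound $4$ cannot be lowered, since $\vec C_n\wr\vec C_3$ is not Hamilton decomposable for even $n$ [5].

## References

[1] B. Alspach, J.-C. Bermond and D. Sotteau, Decomposition into cycles I: Hamilton decompositions, in *Cycles and Rays* (Montreal, 1987), Kluwer, 1990, 9–18.

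[2] Z. Baranyai and Gy. R. Szász, Hamiltonian decomposition of lexicographic product, *J. Combin. Theory Ser. B* 31 (1981), 253–261.

[3] M. Hall, An existence theorem for Latin squares, *Bull. Amer. Math. Soc.* 51 (1945), 387–388.

[4] A. Lacaze-Masmonteil, Hamiltonian decompositions of the wreath product of hamiltonian decomposable digraphs, arXiv:2412.13392 (2024).

[5] A. Lacaze-Masmonteil, Decompositions of the wreath product of certain directed graphs into directed hamiltonian cycles, arXiv:2410.02109 (2024).

[6] L. L. Ng, Hamiltonian decomposition of lexicographic products of digraphs, *J. Combin. Theory Ser. B* 73 (1998), 119–129.

[7] I. M. Wanless, Cycle switches in Latin squares, *Graphs Combin.* 20 (2004), 545–570. The partial column swaps in Lemma 2 and Theorem 4 are instances of the standard cycle switching operation studied there.
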